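\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\covol}{\operatorname{covol}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{rem}[defn]{Remark}

\title{$\Z^{d}$-odometers and decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite list of nonsingular integer $d\times d$ matrices defines a
$\Z^{d}$-odometer; a single matrix gives a constant-base odometer.
We show that conjugacy, isomorphism and continuous orbit equivalence
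of free odometers of this kind, and homeomorphism of their solenoids,
are decidable. There is no restriction on $d$ or on the characteristic
polynomials. In contrast, no algorithm decides whether one such
odometer is a factor of another up to an automorphism of $\Z^{d}$.
For matrices with integer eigenvalues we find where the change occurs:
the factor problem is decidable if either list has one matrix, and
undecidable if both have two.
\end{abstract}

\section{Introduction}

A decreasing sequence $G_{0}\supseteq G_{1}\supseteq\cdots$ of
finite-index subgroups of $\Z^{d}$ defines a compact group
$X=\varprojlim \Z^{d}/G_{n}$, on which $\Z^{d}$ acts by translation.
This action $(X,\varphi)$ is a \emph{$\Z^{d}$-odometer} \cite{Co}. It is
minimal, Haar measure is its only invariant probability measure, and it
is free exactly when $\bigcap_{n}G_{n}=\{0\}$. Its suspension is the
\emph{solenoid} $\Omega=\varprojlim\R^{d}/G_{n}$.

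We are concerned with odometers which have a finite description.

\begin{defn}
\label{intro:base}
A \emph{base} is a finite list $\bL=(L_{1},\ldots,L_{m})$ of
nonsingular integer $d\times d$ matrices. We write $X_{\bL}$ and
$\Omega_{\bL}$ for the odometer and the solenoid of the sequence
\[
G_{n}=L_{1}^{n}\Z^{d}\cap\cdots\cap L_{m}^{n}\Z^{d},\qquad n\geq 0.
\]
The base is \emph{free} if the odometer is free.
\end{defn}

A base is free as soon as one of its matrices is expanding, that is,
has all its eigenvalues outside the closed unit disc. The case $m=1$ is
that of \emph{constant-base} odometers, which arise as equicontinuous
factors of multidimensional substitution systems \cite{CP}.

\begin{defn}
\label{intro:rel}
Let $(X,\varphi)$ and $(X',\varphi')$ be free $\Z^{d}$-odometers.
\begin{enumerate}
\item An \emph{epimorphism} is a pair $(h,\alpha)$, with $h:X\to X'$ a
continuous surjection and $\alpha\in GL_{d}(\Z)$, such that
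$h\circ\varphi^{v}=\varphi'^{\alpha v}\circ h$ for all $v\in\Z^{d}$.
\item An epimorphism is an \emph{isomorphism} if $h$ is injective, and
a \emph{conjugacy} if, in addition, $\alpha=1$.
\item A \emph{continuous orbit equivalence} \cite{Li} is a
homeomorphism $h:X\to X'$ such that
$h(\varphi^{v}x)=\varphi'^{c(x,v)}h(x)$ for a continuous function
$c:X\times\Z^{d}\to\Z^{d}$, and such that $h^{-1}$ has the same
property.
\end{enumerate}
\end{defn}

Giordano, Putnam and Skau \cite{GPS} attach to an odometer the group
$H=\bigcup_{n}G_{n}^{*}\subseteq\Q^{d}$, where $G_{n}^{*}$ is the dual
lattice, and identify it with the first cohomology of the action. For
$d\leq2$ they show that isomorphism and continuous orbit equivalence
amount to the existence of a matrix of determinant $\pm1$ taking one
such group to the other, with integer entries in the first case and
rational entries in the second. For general $d$, see Cortez and
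Medynets \cite{CM} and Merenkov and Sabitova \cite{MS}. These criteria
quantify over infinite groups of matrices. Our question is whether they
can be checked by an algorithm.

Several special cases have been studied. Cabezas and Petite \cite{CP}
describe the isomorphisms of a constant-base $\Z^{2}$-odometer with
itself and raise questions of computability in higher dimensions; see
also \cite{GP}. Sabitova \cite{Sa} classifies constant-base solenoids
in terms of ideal classes, under hypotheses on the characteristic
polynomials, and \cite{MS} applies such methods to odometers. The
closest general decision theorem that we know is that of Bratteli,
Jorgensen, Kim and Roush \cite{BJKR} on the isomorphism of stationary
dimension groups. It also works with $p$-adic eigenspaces, but it
concerns one matrix on each side and does not prescribe the determinant
of the isomorphism. We know of no earlier algorithm for the odometer
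relations which applies in all dimensions, even for $m=1$.

Our first result collects Corollary \ref{iso:cor} and Theorem
\ref{coe:thm}.

\begin{thm}
\label{intro:A}
There are algorithms which, given $d\geq1$ and free bases $\bL,\bL'$ of
$d\times d$ matrices, decide whether
\begin{enumerate}
\item $X_{\bL}$ and $X_{\bL'}$ are conjugate;
\item $X_{\bL}$ and $X_{\bL'}$ are isomorphic;
\item $X_{\bL}$ and $X_{\bL'}$ are continuously orbit equivalent;
\item $\Omega_{\bL}$ and $\Omega_{\bL'}$ are homeomorphic.
\end{enumerate}
\end{thm}

Part 1 is linear algebra, and part 2 reduces to an orbit problem for an
arithmetic group, to which the algorithm of Grunewald and Segal
\cite{GS} applies. Most of the work is in parts 3 and 4, where the
unknown matrix has denominators of unknown size. We replace it by a
vertex of an infinite graph of lattices, and show that the quotient of
this graph by its symmetries can be computed.

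The second result collects Theorems \ref{fac:dec} and \ref{fac:undec}.

\begin{thm}
\label{intro:B}
Consider the problem of deciding, for free bases $\bL,\bL'$, whether
there is an epimorphism from $X_{\bL}$ to $X_{\bL'}$.
\begin{enumerate}
\item It is decidable if one of the two bases consists of a single
matrix with integer eigenvalues.
\item It is undecidable for bases consisting of two expanding matrices
with integer eigenvalues, even for a fixed $d$ and a fixed $\bL$.
\end{enumerate}
\end{thm}

We do not settle this last problem for two single matrices which both
have irrational eigenvalues.

\section{Odometers with a finite base}

By a \emph{lattice} we mean a finitely generated subgroup $\Lambda$ of
$\Q^{d}$ of rank $d$. For a prime $p$ we put
$\Lambda_{p}=\Lambda\otimes\Z_{p}\subseteq\Q_{p}^{d}$, and we put
$\widehat{\Lambda}=\prod_{p}\Lambda_{p}$. The map
$\Lambda\mapsto(\Lambda_{p})_{p}$ is a bijection onto the families of
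$\Z_{p}$-lattices which equal $\Z_{p}^{d}$ for almost all $p$.

Let $L$ be a nonsingular integer matrix. By Hensel's lemma, its
characteristic polynomial has a unique factorization $fg$ into monic
polynomials over $\Z_{p}$ such that $f(0)$ is a unit and
$g(t)\equiv t^{\deg g}$ modulo $p$. Let
$V_{p}(L)=\ker f(L)\subseteq\Q_{p}^{d}$. After extension of scalars,
this is the sum of the generalized eigenspaces whose eigenvalues are
$p$-adic units.

\begin{defn}
For a base $\bL$, let
\[
V_{p}=\bigcap_{i=1}^{m}V_{p}(L_{i}),\qquad
U_{p}=V_{p}\cap\Z_{p}^{d},\qquad U=\prod_{p}U_{p}.
\]
\end{defn}

If $p$ divides none of the numbers $\det L_{i}$, then
$V_{p}=\Q_{p}^{d}$.

\begin{prop}
\label{odo:local}
Let $\bL$ be a base and let $H=\bigcup_{n}G_{n}^{*}$.
\begin{enumerate}
\item The odometer $X_{\bL}$ is $\widehat{\Z}^{d}/U$, with $\Z^{d}$
acting by translation.
\item We have
\begin{align*}
U_{p}&=\{u\in\Q_{p}^{d}\mid\langle H,u\rangle\subseteq\Z_{p}\},\\
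H&=\{\xi\in\Q^{d}\mid\langle\xi,U_{p}\rangle\subseteq\Z_{p}
\text{ for all }p\}.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
For one matrix $L$, the polynomials $f$ and $g$ generate the unit ideal
of $\Z_{p}[t]$, so $\Z_{p}^{d}$ is the direct sum of the kernels of
$f(L)$ and $g(L)$. The matrix $L$ is bijective on the first summand and
nilpotent modulo $p$ on the second. Hence
$\bigcap_{n}L^{n}\Z_{p}^{d}=V_{p}(L)\cap\Z_{p}^{d}$.

It follows that the compact open subgroups $\widehat{G}_{n}$ decrease
to $U$, which gives part 1. It also gives the first formula of part 2,
since $(G_{n})_{p}$ is the set of $u$ with
$\langle G_{n}^{*},u\rangle\subseteq\Z_{p}$. In the second formula, the
inclusion $\subseteq$ is now clear. If $\xi$ belongs to the right side,
then $\{u\in\widehat{\Z}^{d}\mid\langle\xi,u\rangle\in\widehat{\Z}\}$
is an open set containing $U$. By compactness it contains some
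$\widehat{G}_{n}$, and then $\xi\in G_{n}^{*}$.
\end{proof}

From now on, $\bL$ and $\bL'$ are free bases of $d\times d$ matrices,
and the objects attached to $\bL'$ are written $V_{p}',U_{p}',H'$ and
so on. We let $S$ be the finite set of primes dividing the determinant
of a matrix in either base.

\begin{defn}
A \emph{matching} is a matrix $\alpha\in GL_{d}(\Q)$ such that
$\alpha U_{p}=U_{p}'$ for every prime $p$.
\end{defn}

By Proposition \ref{odo:local}, $\alpha$ is a matching if and only if
$\alpha^{T}H'=H$. The next result is therefore a local form of the
criteria in \cite{GPS,CM,MS}, together with a standard fact about
solenoids. We include a proof which works in every dimension; that of
part 2 follows \cite{GPS}.

\begin{prop}
\label{odo:class}
\begin{enumerate}
\item A matrix $\alpha\in GL_{d}(\Z)$ occurs in an epimorphism from
$X_{\bL}$ to $X_{\bL'}$ if and only if $\alpha V_{p}\subseteq V_{p}'$
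for all $p\in S$. It occurs in an isomorphism if and only if
$\alpha V_{p}=V_{p}'$ for all $p\in S$.
\item The odometers are continuously orbit equivalent if and only if
there is a matching of determinant $\pm1$.
\item The solenoids are homeomorphic if and only if there is a
matching.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi,\pi'$ be the quotient maps from $\widehat{\Z}^{d}$ to the two
odometers. Composing with a translation, we may always assume that
$h(0)=0$.

In part 1, equivariance then says that $h\circ\pi=\pi'\circ\alpha$ on
$\Z^{d}$, and hence on $\widehat{\Z}^{d}$. Such an $h$ exists exactly
when $\alpha U\subseteq U'$. It is surjective, and it is injective
exactly when $\alpha U=U'$. As $\alpha\Z_{p}^{d}=\Z_{p}^{d}$, these are
the stated conditions.

For part 2, let $h$ be a continuous orbit equivalence with cocycle $c$.
Choose $G=G_{n}$ so that $c(\cdot,v)$ is constant on the cosets of
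$Z=\pi(\widehat{G})$ for each standard generator $v$. By the cocycle
identity the same holds for all $v$, and $\alpha=c(0,\cdot)$ is a
homomorphism on $G$. We have $h\circ\pi=\pi'\circ\alpha$ on $G$. By
freeness $\alpha$ is injective, so it extends to an element of
$GL_{d}(\Q)$, and the last identity extends to $\widehat{G}$.

Thus $Z'=h(Z)$ is an open subgroup of $X_{\bL'}$. Suppose that
$w\in\Z^{d}$ and $\pi'(w)\in Z'$. The point $h^{-1}(\pi'(w))$ lies in
$Z$ and in the orbit of $0$, so it is $\pi(v)$ with $v\in G$. By
freeness, $w=\alpha v$. The open subgroup $\pi'^{-1}(Z')$ therefore
meets $\Z^{d}$ in $\alpha G$, and so equals $\alpha\widehat{G}$. In
particular $U'\subseteq\alpha\widehat{G}$, and the injectivity of $h$
gives $\alpha U=U'$. An orbit equivalence takes invariant measures to
invariant measures, so $Z$ and $Z'$ have the same Haar measure. Hence
$[\Z^{d}:G]=[\Z^{d}:\alpha G]$ and $\det\alpha=\pm1$.

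Conversely, let $\alpha$ be a matching of determinant $\pm1$ and put
$G=\Z^{d}\cap\alpha^{-1}\Z^{d}$. Then $U\subseteq\widehat{G}$, and $G$
and $\alpha G$ have the same index $k$ in $\Z^{d}$. Choose coset
representatives $a_{1},\ldots,a_{k}$ and $a_{1}',\ldots,a_{k}'$ for
these subgroups. The formula
\[
h(\pi(a_{i}+z))=\pi'(a_{i}'+\alpha z),\qquad z\in\widehat{G},
\]
defines a homeomorphism. If $a_{i}+v=a_{j}+g$ with $g\in G$, then
$c(\cdot,v)$ has the constant value $a_{j}'+\alpha g-a_{i}'$ on
$\pi(a_{i}+\widehat{G})$. The same argument applies to $h^{-1}$.

For part 3, the group $H$ is both the first \v{C}ech cohomology group
and the Pontryagin dual of $\Omega_{\bL}$. So the solenoids are
homeomorphic exactly when $H\cong H'$, and any isomorphism between
these groups is given by an element of $GL_{d}(\Q)$.
\end{proof}

The conditions are different already for $m=1$ and $d=2$.

\begin{ex}
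\begin{enumerate}
\item Let
$L=\left[\begin{smallmatrix}10&0\\0&15\end{smallmatrix}\right]$ and
$L'=\left[\begin{smallmatrix}10&1\\0&15\end{smallmatrix}\right]$.
For both, $V_{3}$ and $V_{2}$ are the eigenlines of $10$ and $15$, and
$V_{5}=0$. A matrix respecting these spaces has the form
$\left[\begin{smallmatrix}a&b\\0&5b\end{smallmatrix}\right]$, so it is
not in $GL_{2}(\Z)$. Taking $a=1/5$ and $b=1$ gives a matching of
determinant $1$. The odometers are continuously orbit equivalent, but
not isomorphic.
\item Let
$L=\left[\begin{smallmatrix}6&-3\\3&6\end{smallmatrix}\right]$ and
$L'=\left[\begin{smallmatrix}6&-9\\1&6\end{smallmatrix}\right]$, with
eigenvalues $6\pm3i$. For both, $V_{3}=0$ and $V_{5}$ is an eigenline.
The matrix $\alpha_{0}=\operatorname{diag}(1,1/3)$ conjugates $L$ to
$L'$ and is a matching. Any other matching is $\alpha_{0}\beta$, where
the rational matrix $\beta$ preserves one eigenline of $L$, and hence
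both. So $\beta\in\Q[L]\cong\Q(i)$, and $\det\beta$ has even $3$-adic
valuation. The solenoids are homeomorphic, but the odometers are not
continuously orbit equivalent.
\end{enumerate}
\end{ex}

\section{Deciding conjugacy and isomorphism}

We use the standard algorithms for number fields: computing splitting
fields, rings of integers and prime factorizations, and testing whether
an ideal is principal \cite{Cohen}. We also use the following two
theorems.

\begin{thm}[Grunewald and Segal {\cite[Algorithm A]{GS}}]
\label{tool:GS}
There is an algorithm which, given equations for a linear algebraic
group $\mathbf{G}\subseteq GL_{n}$ over $\Q$, an explicit rational
representation $\rho$ of $\mathbf{G}$ over $\Q$, and rational vectors
$a,b$, decides whether $\rho(\gamma)a=b$ for some
$\gamma\in\mathbf{G}(\Z)$.
\end{thm}

\begin{thm}[Ax and Kochen \cite{AK}, Ershov \cite{Er}]
\label{tool:AK}
There is an algorithm which, given a prime $p$ and a first-order
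sentence in the language of valued fields, decides whether the sentence
holds in $\Q_{p}$.
\end{thm}

The definitions of $V_{p}$ and $U_{p}$, through the factorization $fg$,
are first-order, so these sets may appear in such sentences.

The spaces $V_{p}$ lie over different completions of $\Q$. Our first
step is to bring them into one number field.

\begin{lemma}
\label{iso:W}
One can compute a number field $E$ and subspaces
$W_{p},W_{p}'\subseteq E^{d}$, for $p\in S$, which become
$V_{p},V_{p}'$ after extension of scalars to a completion of $E$ above
$p$. In particular, for every rational matrix $\alpha$,
\[
\alpha V_{p}\subseteq V_{p}'\iff\alpha W_{p}\subseteq W_{p}'.
\]
\end{lemma}

\begin{proof}
Let $E$ split the characteristic polynomials of all matrices in both
bases, and choose a prime $\mathfrak{p}$ of $E$ above $p$. For each
$L_{i}$ take the sum of its generalized eigenspaces in $E^{d}$ whose
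eigenvalues are not in $\mathfrak{p}$, and let $W_{p}$ be the
intersection of these sums. Define $W_{p}'$ in the same way, with the
same $\mathfrak{p}$. Then $W_{p}$ and $V_{p}$ span the same subspace of
$E_{\mathfrak{p}}^{d}$, and so do $W_{p}'$ and $V_{p}'$.
\end{proof}

\begin{prop}
\label{iso:lattice}
Given $\bL,\bL'$ and lattices $\Lambda,\Lambda'$, one can decide
whether there is $\alpha\in GL_{d}(\Q)$ with $\alpha\Lambda=\Lambda'$
and $\alpha V_{p}=V_{p}'$ for all $p\in S$. If there is, one can find
it.
\end{prop}

\begin{proof}
Choose bases of $\Lambda$ and $\Lambda'$, and express $W_{p}$ in the
first and $W_{p}'$ in the second. We must decide whether some
$\alpha\in GL_{d}(\Z)$ takes each $W_{p}$ to $W_{p}'$. We may assume
that $W_{p}$ and $W_{p}'$ have the same dimension $k_{p}$. Let
$w_{p},w_{p}'\in\bigwedge^{k_{p}}E^{d}$ be the exterior products of
bases of these spaces. Then $\alpha W_{p}=W_{p}'$ if and only if
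\begin{equation}
\label{eq:plucker}
c_{p}\,({\textstyle\bigwedge^{k_{p}}}\alpha)\,w_{p}=w_{p}'
\end{equation}
for some $c_{p}\in E^{\times}$.

Let $I(w)$ be the fractional ideal generated by the coordinates of $w$.
It is unchanged by the action of $GL_{d}(\Z)$. So there is no solution
unless $I(w_{p})$ and $I(w_{p}')$ are in the same ideal class for each
$p$. If they are, rescale $w_{p}$ to make them equal. Equation
(\ref{eq:plucker}) then forces $c_{p}\in\cO_{E}^{\times}$.

Let
$\mathbf{G}=GL_{d}\times(\operatorname{Res}_{E/\Q}\mathbb{G}_{m})^{S}$,
realized as a matrix group by means of a $\Z$-basis of $\cO_{E}$. Then
$\mathbf{G}(\Z)=GL_{d}(\Z)\times(\cO_{E}^{\times})^{S}$. The left sides
of (\ref{eq:plucker}) define a representation of $\mathbf{G}$ on the
rational vector space $\bigoplus_{p\in S}\bigwedge^{k_{p}}E^{d}$.
Theorem \ref{tool:GS} decides whether $(w_{p})_{p}$ and $(w_{p}')_{p}$
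are in the same orbit. If they are, $\alpha$ is found by enumerating
$GL_{d}(\Z)$.
\end{proof}

\begin{cor}
\label{iso:cor}
Conjugacy and isomorphism of $X_{\bL}$ and $X_{\bL'}$ are decidable.
\end{cor}

\begin{proof}
By Proposition \ref{odo:class}, conjugacy means that $W_{p}=W_{p}'$ for
all $p\in S$, and isomorphism is the case $\Lambda=\Lambda'=\Z^{d}$ of
Proposition \ref{iso:lattice}.
\end{proof}

\section{Deciding continuous orbit equivalence}

In this section we compute the set of all numbers $|\det\alpha|$, where
$\alpha$ is a matching. Let
\begin{align*}
\cH&=\{\alpha\in M_{d}(\Q)\mid\alpha V_{p}\subseteq V_{p}'
\text{ for all }p\in S\},\\
\cA&=\{\beta\in M_{d}(\Q)\mid\beta V_{p}\subseteq V_{p}
\text{ for all }p\in S\}.
\end{align*}
Lemma \ref{iso:W} allows us to compute bases of both. There is no
matching unless $\dim V_{p}=\dim V_{p}'$ for all $p$ and the
determinant is a nonzero polynomial on $\cH$. These conditions can be
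checked, and we assume them from now on. Every invertible
$\alpha\in\cH$ then satisfies $\alpha V_{p}=V_{p}'$ for all $p$, and
$\cH=\alpha\cA$.

Let $J$ be the radical of the algebra $\cA$. It is computable, being
the kernel of the form $\operatorname{tr}(xy)$ on $\cA$. We write
$\cH_{p},\cA_{p},J_{p}$ for the tensor products with $\Q_{p}$. Then
$\cA_{p}$ preserves $V_{p}$, and $J_{p}$ is its radical. Put
\begin{gather*}
K_{p}=\{x\in\cA_{p}^{\times}\mid xU_{p}=U_{p}\},\qquad
K=\prod_{p\in S}K_{p},\\
\Gamma=\{\beta\in\cA^{\times}\mid\beta U_{p}=U_{p}
\text{ for all primes }p\}.
\end{gather*}
We also need the normal subgroups $K_{p}^{u}=K_{p}\cap(1+J_{p})$,
$K^{u}=\prod_{p\in S}K_{p}^{u}$ and $\Gamma^{u}=\Gamma\cap(1+J)$. The
group $K$ acts on lattices through their components at the primes in
$S$.

\begin{defn}
A lattice $\Lambda$ is \emph{admissible} if
$\Lambda_{p}\cap V_{p}=U_{p}$ for all primes $p$. We let $\cL$ be the
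set of admissible lattices $\Lambda$ such that, for each $p\in S$, some
$x\in\cH_{p}$ satisfies $x\Lambda_{p}=\Z_{p}^{d}$. A lattice
$\Lambda\in\cL$ is \emph{good} if some $\alpha\in\cH$ satisfies
$\alpha\Lambda=\Z^{d}$.
\end{defn}

At a prime $p\notin S$, admissibility says that
$\Lambda_{p}=\Z_{p}^{d}$. For an invertible $x\in\cH_{p}$ we have
\begin{equation}
\label{eq:adm}
x^{-1}\Z_{p}^{d}\cap V_{p}=x^{-1}U_{p}'.
\end{equation}
So an invertible $\alpha\in\cH$ is a matching exactly when
$\alpha^{-1}\Z^{d}$ is admissible. It follows that
\begin{equation}
\label{eq:covol}
\{|\det\alpha|^{-1}\mid\alpha\text{ is a matching}\}
=\{\covol(\Lambda)\mid\Lambda\in\cL\text{ is good}\}.
\end{equation}
The group $\Gamma$ preserves $\cL$ and the set of good lattices.

\begin{lemma}
\label{coe:L}
\begin{enumerate}
\item One can decide whether $\cL$ is empty, whether a given lattice is
in $\cL$, and whether it is good.
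\item If $\cL$ is not empty, it is a single $K$-orbit.
\item The group $\Gamma$ has finitely many orbits on $\cL$. Given two
elements of $\cL$, one can decide whether an element of $\Gamma$ takes
the first to the second, and find it if so.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:adm}), $\cL$ is nonempty exactly when, for each $p\in S$,
there is an invertible $x\in\cH_{p}$ with $xU_{p}=U_{p}'$. This, and
the conditions at $p\in S$ for membership of $\cL$, are decided by
Theorem \ref{tool:AK}. The conditions outside $S$ say that a basis
matrix of the lattice is invertible over $\Z[1/p:p\in S]$. Goodness is
decided by Proposition \ref{iso:lattice}.

If $x\in\cA_{p}^{\times}$, then
$x\Lambda_{p}\cap V_{p}=x(\Lambda_{p}\cap V_{p})$. Hence $K$ preserves
$\cL$. The same identity shows that if $\Lambda,\Lambda'$ are
admissible and $x\Lambda_{p}=\Lambda_{p}'$, then $x\in K_{p}$. Any two
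invertible elements of $\cH_{p}$ differ by an element of
$\cA_{p}^{\times}$, so part 2 follows.

For the same reason, an element of $\cA^{\times}$ which takes one
admissible lattice to another is in $\Gamma$. The second sentence of
part 3 is thus Proposition \ref{iso:lattice}, with $\bL$ in the place
of $\bL'$. For the first, we use Borel's theorem
\cite[Theorem 5.1]{Bo}: if $\mathbf{G}$ is a linear algebraic group
over $\Q$, $\mathbb{A}_{f}$ is the ring of finite ad\`{e}les and $C$ is
a compact open subgroup of $\mathbf{G}(\mathbb{A}_{f})$, then
$\mathbf{G}(\Q)\backslash\mathbf{G}(\mathbb{A}_{f})/C$ is finite. Take
$\mathbf{G}$ to be the unit group of $\cA$, and $C$ the stabilizer of a
lattice in $\cL$. By part 2, $\cL$ lies in one orbit of
$\mathbf{G}(\mathbb{A}_{f})$, so it meets only finitely many orbits of
$\cA^{\times}$.
\end{proof}

Suppose that $\cL$ is not empty, and find an element $\Lambda^{1}$ of
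it by enumeration. Further enumeration will eventually meet every
$\Gamma$-orbit, but Lemma \ref{coe:L} does not tell us when to stop. We
obtain a stopping rule by passing between neighbouring lattices, an
idea which goes back to Kneser's work on quadratic forms \cite{Kn}.
This calls for a bounded set of generators of $K_{p}$. Such a set need
not exist, but it does modulo $K_{p}^{u}$, and the bound can be
computed.

We say that $x\in M_{d}(\Q_{p})$ is \emph{$N$-bounded} if
$p^{N}x\Lambda^{1}_{p}\subseteq\Lambda^{1}_{p}$.

\begin{lemma}
\label{coe:gen}
For each $p\in S$ one can compute $N_{p}\geq0$ such that $K_{p}$ is
generated by $K_{p}^{u}$ and the elements $x\in K_{p}$ for which $x$
and $x^{-1}$ are $N_{p}$-bounded.
\end{lemma}

\begin{proof}
For $N\geq0$, let $\Sigma(N)$ be the following statement.
\begin{quote}
There are $N$-bounded, pairwise orthogonal idempotents
$e_{1},\ldots,e_{d}\in\cA_{p}$, possibly zero, which annihilate
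$V_{p}$, such that every $x\in K_{p}$ can be written as
\[
x=u\,k\,\Big(1+\sum_{i=1}^{d}(c_{i}-1)e_{i}\Big)\,k',
\]
where $u\in K_{p}^{u}$, $c_{i}\in\Q_{p}^{\times}$, and $k,k'\in K_{p}$
are $N$-bounded, as are their inverses.
\end{quote}
For fixed $N$ this is a first-order sentence about $\Q_{p}$, so it can
be tested by Theorem \ref{tool:AK}. If it holds, then $N_{p}=N+1$ has
the required property. Indeed, the factor in parentheses is the product
of the elements $1+(c_{i}-1)e_{i}$. Each map $c\mapsto1+(c-1)e_{i}$ is
a homomorphism from $\Q_{p}^{\times}$ to $K_{p}$, and its values on
$\Z_{p}^{\times}\cup\{p,p^{-1}\}$ are $(N+1)$-bounded. It therefore
suffices to prove that $\Sigma(N)$ holds for some $N$.

Let $\mathcal{B}\subseteq\operatorname{End}(V_{p})$ be the image of
$\cA_{p}$ under restriction to $V_{p}$, and let $I$ be the kernel. As
$K_{p}$ is open in $\cA_{p}$, its image is an open subgroup of the
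compact group $\mathcal{B}\cap GL(U_{p})$, and is therefore compact.
The image of a compact open subgroup of $K_{p}$ has finite index in it.
Hence there is a compact set $C\subseteq K_{p}$ with
\[
K_{p}=C\cdot\big(\cA_{p}^{\times}\cap(1+I)\big).
\]

By the Wedderburn--Malcev theorem, $\cA_{p}=\cS\oplus J_{p}$ for a
semisimple subalgebra $\cS$. The projection of the ideal $I$ to $\cS$
is $\varepsilon\cS$, for a central idempotent $\varepsilon$ of $\cS$.
Since $\varepsilon\in I+J_{p}$, it acts on $V_{p}$ both as an
idempotent and as a nilpotent map. So $\varepsilon\in I$, and
$I=\varepsilon\cS\oplus(I\cap J_{p})$. Consequently, each element of
$\cA_{p}^{\times}\cap(1+I)$ has the form $u(1-\varepsilon+s)$, with
$u\in K_{p}^{u}$ and $s\in(\varepsilon\cS)^{\times}$.

The algebra $\varepsilon\cS$ is a product of matrix algebras $M_{r}(D)$
over $p$-adic division algebras. Let $e_{1},e_{2},\ldots$ be their
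diagonal matrix units. They are orthogonal idempotents in
$M_{d}(\Q_{p})$, so there are at most $d$ of them. The Cartan
decomposition writes each element of $GL_{r}(D)$ as a diagonal matrix
multiplied on both sides by elements of the compact group
$GL_{r}(\cO_{D})$. Moreover, $D^{\times}/\Q_{p}^{\times}$ is compact.
So there is a compact set $C_{1}\subseteq(\varepsilon\cS)^{\times}$
with
\[
(\varepsilon\cS)^{\times}
=C_{1}\cdot\Big\{\sum_{i}c_{i}e_{i}\ \Big|\ c_{i}\in\Q_{p}^{\times}\Big\}
\cdot C_{1}.
\]
We combine these decompositions and move $u$ to the left, using the
normality of $K_{p}^{u}$. This gives the expression in $\Sigma(N)$,
with $k$ and $k'$ in a fixed compact subset of $K_{p}$. Thus
$\Sigma(N)$ holds for large $N$.
\end{proof}

Let $Q=\prod_{p\in S}p^{N_{p}}$. We call $\Lambda,\Lambda'\in\cL$
\emph{neighbours} if $Q\Lambda\subseteq\Lambda'\subseteq Q^{-1}\Lambda$.
This makes $\cL$ a graph on which $K$ and $\Gamma$ act. Each vertex has
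finitely many neighbours, which can be listed by Lemma \ref{coe:L}. Let
$\cL^{\circ}$ be the connected component of $\Lambda^{1}$.

\begin{lemma}
\label{coe:conn}
We have $\cL=\Gamma^{u}\cL^{\circ}$.
\end{lemma}

\begin{proof}
If $x\in K_{p}$ and $x^{\pm1}$ are $N_{p}$-bounded, then $x\Lambda^{1}$
is a neighbour of $\Lambda^{1}$, so $x$ preserves $\cL^{\circ}$. Since
$K^{u}$ is normal and $K$ is transitive, Lemma \ref{coe:gen} gives
$\cL=K^{u}\cL^{\circ}$.

Let $u\in K^{u}$ and $\Lambda\in\cL^{\circ}$. Extend $u$ by $1$ at the
primes outside $S$. The set of $j\in J\otimes\mathbb{A}_{f}$ with
$(1+j)\widehat{\Lambda}=u\widehat{\Lambda}$ is open and contains $u-1$.
Since $\Q$ is dense in $\mathbb{A}_{f}$, it contains some $j\in J$.
Then $1+j$ takes the admissible lattice $\Lambda$ to the admissible
lattice $u\Lambda$, so $1+j\in\Gamma^{u}$.
\end{proof}

\begin{thm}
\label{coe:thm}
One can compute a finite set $R\subseteq\Q_{>0}$, possibly empty, and
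finitely many generators of a subgroup $D\subseteq\Q_{>0}$, such that
\[
\{|\det\alpha|^{-1}\mid\alpha\text{ is a matching}\}=R\cdot D.
\]
Consequently, continuous orbit equivalence of $X_{\bL}$ and $X_{\bL'}$
and homeomorphism of $\Omega_{\bL}$ and $\Omega_{\bL'}$ are decidable.
\end{thm}

\begin{proof}
If the conditions at the start of this section fail, or if $\cL$ is
empty, take $R=\emptyset$. Otherwise, start a list with $\Lambda^{1}$.
For each neighbour $\Lambda$ of each lattice in the list, test whether
$\Lambda=\beta\Lambda^{j}$ for some $\beta\in\Gamma$ and some
$\Lambda^{j}$ already in the list. If so, record one such $\beta$. If
not, add $\Lambda$ to the list. The listed lattices lie in distinct
$\Gamma$-orbits, so the procedure stops, by Lemma \ref{coe:L}.

Let $\Lambda^{1},\ldots,\Lambda^{r}$ be the final list, and let
$\Gamma_{0}$ be the group generated by the recorded matrices. The set
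$\Gamma_{0}\{\Lambda^{1},\ldots,\Lambda^{r}\}$ contains $\Lambda^{1}$
and all neighbours of each of its members. Hence it contains
$\cL^{\circ}$, and Lemma \ref{coe:conn} gives
\[
\cL=\Gamma^{u}\,\Gamma_{0}\,\{\Lambda^{1},\ldots,\Lambda^{r}\}.
\]
Let $R$ be the set of covolumes of those $\Lambda^{j}$ which are good,
and let $D=\{|\det\beta|\mid\beta\in\Gamma_{0}\}$. Goodness is
$\Gamma$-invariant, and the elements of $\Gamma^{u}$ are unipotent, so
they have determinant $1$. The formula now follows from
(\ref{eq:covol}).

By Proposition \ref{odo:class}, the solenoids are homeomorphic exactly
when $R\neq\emptyset$, and the odometers are continuously orbit
equivalent exactly when $R$ meets $D$. After factoring into primes,
membership of $D$ is a system of linear equations over $\Z$.
\end{proof}

\begin{rem}
Two free odometers are continuously orbit equivalent if and only if
their topological full groups are isomorphic; see \cite{CM}. So the
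isomorphism problem for the topological full groups of the odometers
$X_{\bL}$ is also decidable.
\end{rem}

\section{Factor maps}

We keep the definition of $\cH$, but no longer assume that $V_{p}$ and
$V_{p}'$ have the same dimension. By Proposition \ref{odo:class}, an
epimorphism exists if and only if $\cH$ meets $GL_{d}(\Z)$. Now $\cH$
need not be a translate of an algebra, and the problem is no longer one
about orbits.

For the positive result we use the sieve of Ekedahl \cite{Ek} (see also
\cite{Po}), in the following form. Let
$g_{1},\ldots,g_{r}\in\Z[w_{1},\ldots,w_{n}]$ have no nonconstant
common factor. The proportion of points of $(\Z/\ell\Z)^{n}$ at which
they all vanish is $O(\ell^{-2})$, for $\ell$ prime. Moreover, the
upper density of the set of $w\in\Z^{n}$ for which some prime $\ell>T$
divides every $g_{i}(w)$ tends to zero as $T\to\infty$.

\begin{lemma}
\label{fac:multi}
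Let $F$ be an integer polynomial on
$\Z^{n_{1}}\times\cdots\times\Z^{n_{k}}$ which is linear in each of the
$k$ blocks of variables. Given an integer $c\neq0$, a modulus $M$ and
an integer vector $a$, one can decide whether $F(x)=c$ has an integer
solution with $x\equiv a\pmod{M}$.
\end{lemma}

\begin{proof}
We may assume that $F\neq0$. Write $F$ as an integer times a product of
primitive irreducible polynomials. Each factor is homogeneous in each
block, so the factors are multilinear in disjoint sets of blocks. As
$c$ has finitely many factorizations of a given length, we may assume
that $F$ is primitive and irreducible. The case $k=1$ is linear, so let
$k\geq2$.

We claim that a solution exists if, for each prime $p$ dividing $M$,
there is one over $\Z_{p}$ satisfying the congruence. This condition is
clearly necessary, and it is decidable by Theorem \ref{tool:AK}.

Write $x=(y,z)$, where $y$ is the first block, and
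$F=\sum_{i}y_{i}f_{i}(z)$. Let $(y_{p},z_{p})$ be the local solutions.
Since $c\neq0$, some $f_{i}(z_{p})$ is nonzero. For every $z$ close
enough to $z_{p}$, a small change in the $i$-th coordinate of $y_{p}$
therefore gives a solution $(y,z)$ over $\Z_{p}$ which satisfies the
congruence. By the Chinese remainder theorem there are an integer
vector $z_{0}$ and $t\geq1$ such that this holds, at every $p\mid M$,
for all $z=z_{0}+M^{t}w$ with $w$ integral.

Put $g_{i}(w)=f_{i}(z_{0}+M^{t}w)$. These polynomials have no
nonconstant common factor, because $F$ is irreducible. Let $\ell$ be a
prime not dividing $M$. As $F$ is primitive, some $f_{i}$ is nonzero
modulo $\ell$. It has degree at most one in each variable, so it is
nonzero as a function modulo $\ell$, and the same holds for $g_{i}$.
The proportion $\rho_{\ell}$ of common zeros of the $g_{i}$ modulo
$\ell$ is thus less than $1$. By the sieve, the $w$ for which no prime
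$\ell\nmid M$ divides every $g_{i}(w)$ have density
$\prod_{\ell\nmid M}(1-\rho_{\ell})>0$.

Fix such a $w$. The linear equation $\sum_{i}y_{i}g_{i}(w)=c$, with its
congruence condition on $y$, is solvable over $\Z_{p}$ for every prime
$p$. Hence it is solvable over $\Z$.
\end{proof}

\begin{thm}
\label{fac:dec}
If $\bL$ or $\bL'$ consists of a single matrix with integer
eigenvalues, one can decide whether there is an epimorphism from
$X_{\bL}$ to $X_{\bL'}$.
\end{thm}

\begin{proof}
Suppose first that $\bL=(L)$ is such a base. Choose a basis
$b_{1},\ldots,b_{d}$ of $\Q^{d}$ consisting of integral generalized
eigenvectors of $L$, and let $B$ be the matrix with these columns. Each
$V_{p}$ is spanned by some of the $b_{j}$. So $\alpha\in\cH$ if and
only if each $v_{j}=\alpha b_{j}$ belongs to
\[
R_{j}=\{v\in\Q^{d}\mid v\in V_{p}'
\text{ for all }p\in S\text{ with }b_{j}\in V_{p}\}.
\]
These subspaces are computable by Lemma \ref{iso:W}. The matrix
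$\alpha$ is in $GL_{d}(\Z)$ if and only if the $v_{j}$ are integral,
$(v_{1},\ldots,v_{d})B^{-1}$ is integral, and
\[
\det(v_{1},\ldots,v_{d})=\pm\det B.
\]
In bases of the groups $R_{j}\cap\Z^{d}$, the second condition depends
only on the coordinates modulo $\det B$, and the left side of the third
is multilinear. Lemma \ref{fac:multi} applies.

If the hypothesis holds for $\bL'$, apply the same argument to
$\alpha^{T}$, which must take the annihilator of $V_{p}'$ into that of
$V_{p}$. The annihilators of the $V_{p}'$ are spanned by subsets of one
rational basis, the dual of a basis of generalized eigenvectors.
\end{proof}

The negative result rests on Matiyasevich's theorem \cite{Ma}: there is
an integer polynomial $P(a,x_{1},\ldots,x_{k})$ such that no algorithm
decides, given $a\in\Z$, whether $P(a,x)=0$ has a solution in $\Z^{k}$.

\begin{lemma}
\label{fac:H10}
There are $n\geq2$ and a computable family of subspaces
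$\mathcal{W}_{a}\subseteq M_{n}(\Q)$, $a\in\Z$, such that no algorithm
decides whether $\mathcal{W}_{a}$ meets $GL_{n}(\Z)$. All their
elements are block diagonal for one partition into at least two blocks.
\end{lemma}

\begin{proof}
By adding variables, replace $P(a,x)=0$ with a system in variables
$x_{1},\ldots,x_{s}$ consisting of equations $x_{i}x_{j}=x_{l}$ and
affine linear equations over $\Z$, in which $a$ occurs only in the
equation $x_{1}=a$. Make the linear equations homogeneous with a new
variable $t$. For each rational solution $(t,x)$ of the resulting
linear system, form the block diagonal matrix with the blocks
\[
[\,t\,],\qquad
\begin{bmatrix}t&x_{i}\\0&t\end{bmatrix},\qquad
\begin{bmatrix}3x_{i}&t\\3x_{l}-t&x_{j}\end{bmatrix}.
\]
There is one block of the first kind, one of the second for each
variable $x_{i}$, and one of the third for each equation
$x_{i}x_{j}=x_{l}$. Let $\mathcal{W}_{a}$ be the space of these
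matrices.

An integer solution of the original system gives, with $t=1$, an
integer matrix all of whose blocks have determinant $1$. Conversely,
suppose that the matrix of $(t,x)$ is in $GL_{n}(\Z)$. Then $x$ is
integral and each block has determinant $\pm1$. Changing the sign of
$(t,x)$ if necessary, we have $t=1$. A block of the third kind has
determinant $3(x_{i}x_{j}-x_{l})+1$, which is $\pm1$ only if
$x_{i}x_{j}=x_{l}$. So $x$ solves the original system.
\end{proof}

\begin{thm}
\label{fac:undec}
There are $d\geq1$, a base $\bL$ and a computable family of bases
$\bL_{a}$, $a\in\Z$, such that no algorithm decides whether there is an
epimorphism from $X_{\bL}$ to $X_{\bL_{a}}$. Each of these bases
consists of two expanding $d\times d$ matrices with integer
eigenvalues.
\end{thm}

\begin{proof}
Take $n$ from Lemma \ref{fac:H10}, put $d=n^{2}$, and identify $\Z^{d}$
with $M_{n}(\Z)$. Let $C_{j}\subseteq M_{n}(\Q)$ be the space of
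matrices supported in column $j$, and let $\Delta$ be the space of
matrices whose columns are all equal. Fix distinct primes
$p_{1},\ldots,p_{n},q,r$. Let $L_{1}$ be the map which multiplies
column $j$ by $\prod_{i\neq j}p_{i}$.

Let $\mathcal{W}$ be any space of matrices which are block diagonal for
the partition of Lemma \ref{fac:H10}. In each row there is an entry
which vanishes on $\mathcal{W}$. So if $Y\in\Delta$ and
$Z\in\mathcal{W}$, every entry of $Y$ is also an entry of $Y+Z$. It
follows that $\Delta\cap\mathcal{W}=0$, and that $Y+Z$ is integral only
if both $Y$ and $Z$ are. We can therefore compute a decomposition
\[
\Z^{d}=(\Delta\cap\Z^{d})\oplus(\mathcal{W}\cap\Z^{d})\oplus T.
\]
Let $L_{2}$ act on the three summands as multiplication by $r$, $q$ and
$qr$, respectively, and let $\bL(\mathcal{W})=(L_{1},L_{2})$. Both
matrices are integral and expanding, with integer eigenvalues. For this
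base,
\[
V_{p_{j}}=C_{j}\otimes\Q_{p_{j}},\qquad
V_{q}=\Delta\otimes\Q_{q},\qquad
V_{r}=\mathcal{W}\otimes\Q_{r}.
\]

Put $\bL=\bL(\Q1_{n})$, where $1_{n}$ is the identity matrix, and
$\bL_{a}=\bL(\mathcal{W}_{a})$. By Proposition \ref{odo:class}, an
epimorphism exists exactly when some $\alpha\in GL_{d}(\Z)$ preserves
each $C_{j}$, preserves $\Delta$, and takes $1_{n}$ into
$\mathcal{W}_{a}$. The first condition says that $\alpha$ acts on
column $j$ by a matrix $A_{j}\in GL_{n}(\Z)$. The second says that all
the $A_{j}$ are equal, so that $\alpha(Y)=AY$ for one
$A\in GL_{n}(\Z)$. The third says that $A\in\mathcal{W}_{a}$. Thus an
epimorphism exists if and only if $\mathcal{W}_{a}$ meets $GL_{n}(\Z)$,
which is undecidable by Lemma \ref{fac:H10}.
\end{proof}

\end{document}
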